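\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Gt}{\mathcal{G}^{\rm t}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Periodic Gibbs Measures of Quantum Crystals]{Periodic Euclidean Gibbs Measures of Ferromagnetic Quantum Anharmonic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A translation invariant quantum anharmonic crystal with attractive interaction, $\nu$-dimensional displacements, $\nu=1,2$, and self-interaction $v(|x|^2)$ is studied. For convex $v$ it is proven that: (a) at every temperature and mass, the periodic tempered Gibbs measures are exactly the mixtures of the images of one measure under $O(\nu)$; (b) for nearest-neighbor interaction and $d\geq3$ the order parameter is continuous, so that for $\nu=1$ the Gibbs measure is unique at the critical point; (c) for $\nu=1$ the Gibbs measure is unique in every nonzero external field. It is also proven that (a) fails, at some values of the parameters, for every non-convex $v$. Thus convexity of $v$ is the exact condition for this description of the phases.
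\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Feynman--Kac formula turns the equilibrium theory of quantum particles into a theory of random paths. This is especially useful for quantum anharmonic crystals, the lattice models of light particles that oscillate in multi-well fields and may order at low temperature. Their equilibrium states are represented by the set $\Gt$ of tempered Euclidean Gibbs measures, which live on configurations of loops.

A general description of $\Gt$ was given by Kozitsky and Pasurek \cite{KP}. For scalar ferromagnetic crystals they showed that $\Gt$ lies between two extreme measures $\mu_\pm$. For $d\geq3$ and suitable double-well potentials, these differ at low temperature and strong interaction. They coincide when quantum effects are strong and, for potentials of a Lee--Yang class, in a nonzero field. This description does not tell how many phases there are when $\mu_+\neq\mu_-$, nor what happens at the transition. We answer both questions for translation invariant models, and we find the exact class of potentials for which the answer holds. Planar displacements are covered by the same proof.

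Section 2 introduces the model. Section 3 states the results and compares them with earlier work. Section 4 collects the tools, which are correlation inequalities and a random walk representation. The classification of phases is proven in Section 5, by the following idea. If a less ordered phase coexisted with $\mu_+$, then any tightening of the potential at a positive density of sites would destroy $\mu_+$. On the other hand, the boundary condition acts through a Poisson family of paths, and freezing a small fraction of them hardly changes the state. For convex $v$, the frozen paths tighten the potential at a positive density of sites, which is a contradiction. Section 6 combines the classification with the infrared bound, and Section 7 treats the external field.

\section{The Model and its Euclidean Gibbs Measures}

\subsection{Quantum oscillators}

Let $\mathbb{L}=\mathbb{Z}^d$, $d\geq1$. The letters $\Lambda$ and $B$ denote finite cubes, and $o(|\Lambda|)$ refers to $\Lambda\nearrow\mathbb{L}$. The local Hamiltonians are
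\[
H_\Lambda=\sum_{\ell\in\Lambda}\Big[-\frac1{2m}\Delta_{x_\ell}+\frac a2|x_\ell|^2+V(x_\ell)\Big]-\frac12\sum_{\ell,\ell'\in\Lambda}J_{\ell\ell'}(x_\ell,x_{\ell'}),
\]
where $x_\ell\in\mathbb{R}^\nu$ and $m,a>0$.

\begin{assumption}\label{as}
We have $\nu\in\{1,2\}$ and $V(x)=v(|x|^2)$, where $v$ is continuous, $v(0)=0$, and $v(s)\geq A_Vs^r+B_V$ with $A_V>0$, $r>1$. The numbers $J_{\ell\ell'}=J_{\ell'\ell}\geq0$ depend only on $\ell-\ell'$, vanish for $\ell=\ell'$, and are positive for $|\ell-\ell'|=1$. Moreover, $\sum_\ell J_{0\ell}(1+|\ell|)^{\alpha d}<\infty$ for some $\alpha>1$.
\end{assumption}

The growth and decay conditions are those of \cite{KP}. Put $\hat J_0=\sum_\ell J_{0\ell}$. We identify $\mathbb{R}^2$ with $\mathbb{C}$. The group $G=\{g\in\mathbb{R}^\nu:|g|=1\}$ acts on displacements by multiplication. We write $g\mu$ for the image of a measure $\mu$, and $\bar\mu$ for its Haar average over $G$.

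\subsection{Local Gibbs specification}

Let $S_\beta$ be the circle of length $\beta>0$, the inverse temperature. A configuration $\omega$ is a family of continuous loops $\omega_\ell:S_\beta\to\mathbb{R}^\nu$. We write $\omega_z=\omega_\ell(\tau)$ for $z=(\ell,\tau)$. The set $X_\Lambda=\Lambda\times S_\beta$ carries the product ${\rm d}z$ of counting and Lebesgue measure. Integrals over it are written $\int_\Lambda$, and $(\cdot,\cdot)$ also denotes the real scalar product in $L^2(X_\Lambda)$.

Let $\chi_\Lambda$ be the centered Gaussian measure on loops in $\Lambda$ whose components are independent with covariance $A^{-1}$, where $A=-m\partial_\tau^2+a$. For a field $k:X_\Lambda\to\mathbb{R}^\nu$, let $\av{\cdot}_k$ be the expectation for the probability measure
\begin{equation}\label{loc}
\frac1{Z(k)}\exp\Big\{(k,\omega)+\frac12(\omega,J\omega)-\int_\Lambda V(\omega_z)\dd z\Big\}\chi_\Lambda({\rm d}\omega).
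\end{equation}
The kernel $\pi_\Lambda(\cdot|\xi)$ keeps $\xi$ outside $\Lambda$, and inside $\Lambda$ it is (\ref{loc}) with $k=J\xi_{\Lambda^c}$, that is, $k_\ell=\sum_{\ell'\notin\Lambda}J_{\ell\ell'}\xi_{\ell'}$.

A configuration is tempered if $\sum_\ell w(0,\ell)|\xi_\ell|^2_{L^2}<\infty$ for all the weights $w$ of \cite[\S2.3]{KP}. These are summable exponential or power functions of $|\ell-\ell'|$, according to the decay of $J$. The set $\Gt$ consists of the probability measures on tempered configurations with $\mu\pi_\Lambda=\mu$ for all $\Lambda$.

We use the following facts from \cite[Theorems 3.1--3.3, Lemmas 2.11 and 4.3, and their proofs]{KP}. They hold for every continuous $V\geq A_V|x|^{2r}+B_V$.

\begin{proposition}\label{kp}
Fix a weight $w$ and a H\"older exponent $\sigma\in(0,1/2)$. There is $\lambda_\sigma>0$ such that, for every $\varkappa>0$, the functions $N_\ell=\exp(\lambda_\sigma|\omega_\ell|^2_{C^\sigma}+\varkappa|\omega_\ell|^2_{L^2})$ satisfy
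\begin{equation}\label{mom}
\mu(N_\ell)\leq C,\qquad \log\pi_\Lambda(N_\ell|\xi)\leq C+C\sum_{\ell'\notin\Lambda}w(\ell,\ell')|\xi_{\ell'}|^2_{L^2}
\end{equation}
for all $\mu\in\Gt$, $\ell\in\Lambda$ and tempered $\xi$. The constant depends on $V$ and $J$ only through upper and lower bounds for them.

Further, there is $b>0$ such that $\xi^+_\ell\equiv[b\log(1+|\ell|)]^{1/2}$ has two properties. For every $\mu\in\Gt$, almost surely $|\omega_\ell|_\infty\leq\xi^+_\ell$ for all but finitely many $\ell$. The family $\pi_\Lambda(\cdot|\xi^+)$ is relatively compact, and its limit points as $\Lambda\nearrow\mathbb{L}$ belong to $\Gt$.
\end{proposition}

\section{The Results}

Assumption \ref{as} is in force. Lemma \ref{max} below shows that $\pi_\Lambda(\cdot|\xi^+)$ converges to a measure $\mu_+\in\Gt$. It has trivial tail and is invariant under lattice translations and shifts of $\tau$. The order parameter is $P=\mu_+(\omega_z)\geq0$. For $\nu=1$, $\mu_+$ is the maximal measure of \cite[Theorem 3.5]{KP}, and $|\Gt|=1$ if and only if $P=0$ \cite[Corollary 6.6]{KP}.

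\subsection{Zero external field}

Let $\Gt_{\rm per}$ consist of those $\mu\in\Gt$ which are invariant under $n\mathbb{Z}^d$ for some $n\geq1$. Invariance in $\tau$ is not required.

\begin{theorem}\label{main}
Let $v$ be convex. Then, for all $d\geq1$ and $\beta,m,a>0$,
\begin{equation}\label{class}
\Gt_{\rm per}=\Big\{\int_Gg\mu_+\,\varrho({\rm d}g)\ :\ \varrho\text{ is a probability measure on }G\Big\}.
\end{equation}
In particular, for $\nu=1$ this set is the segment with endpoints $\mu_-$ and $\mu_+$.
\end{theorem}

In the next two theorems $d\geq3$, and $J_{\ell\ell'}$ equals $J>0$ for nearest neighbors and vanishes otherwise.

\begin{theorem}\label{cont}
If $v$ is convex, then $P$ is a continuous function of $(\beta,m,a,J)\in(0,\infty)^4$. Hence, for $\nu=1$, the set of parameters where $|\Gt|=1$ is closed: the Gibbs measure is unique at every critical point.
\end{theorem}

\begin{theorem}\label{conv}
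If $v$ is not convex, then (\ref{class}) fails for some $\beta,m,a,J>0$.
\end{theorem}

\subsection{Nonzero external field}

\begin{theorem}\label{field}
Let $\nu=1$ and let $v$ be convex. For the potential $V(x)=v(x^2)-hx$ with $h\neq0$, the set $\Gt$ is a singleton.
\end{theorem}

\subsection{Comments}

\begin{itemize}
\item \textbf{Theorem \ref{main}} strengthens Theorem 3.5 of \cite{KP} for translation invariant models. Its classical prototypes are as follows. Lebowitz \cite{Le} classified the invariant states of the Ising model at the temperatures where the pressure is differentiable; for rotators see \cite{MMP,Pf}. For the Ising model this restriction was removed by Bodineau \cite{Bo} and Raoufi \cite{Ra}. The closest result is that of Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS} for the classical scalar $\varphi^4$ model. It rests on a switching lemma which comes from the Ising approximation of the quartic potential, and the authors remark that it is unclear whether the random walk representation would suffice. For general even classical potentials, \cite{GKPPS} shows that the free and plus random cluster measures agree outside a countable set of temperatures. Our proof uses no switching lemma and has no exceptional temperatures.

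\item \textbf{Theorem \ref{cont}} concerns the transition lying between the regimes of Theorems 3.6 and 3.7 of \cite{KP}. Continuity was proven for the Ising model in \cite{ADS}, for the transverse-field Ising model in \cite{Bj}, and for the classical $\varphi^4$ model in \cite{GPPS}. As in those papers, the last step is the infrared bound.

\item \textbf{Theorem \ref{conv}} shows that the hypothesis of Theorem \ref{main} is optimal. Its proof adapts the infrared method for transitions without symmetry breaking \cite{FSS,KaK}.

\item \textbf{Theorem \ref{field}} contains Theorem 3.8 of \cite{KP}, where $v'$ is, up to a constant, a Laguerre entire function and so is nondecreasing on $[0,\infty)$. It also covers potentials such as $(x^2-1)^4-1$, which lie outside the class of the GHS inequality \cite{EMN}. The concavity used in its proof is an integrated form of a random walk inequality of the type found in \cite{BFS,FFS}.

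\item \textbf{Method and scope.} The random walk representation is that of Brydges, Fr\"ohlich and Spencer \cite{BFS} and Dynkin \cite{Dy}. Its Poissonian form is a version of the isomorphism theorem in \cite{Sz}. Random positive boundary conditions are also used in \cite{PV}, and our local modification of paths is in the spirit of \cite{AG}. We do not treat $\nu\geq3$, where Proposition \ref{gin} is unavailable. Nor do we treat non-periodic measures, or continuity of $P$ outside the setting of Theorem \ref{cont}.
\end{itemize}

\section{Properties of the Local Gibbs Measures}

Convexity of $v$ is not used in this section. Constants $C$ do not depend on cubes or on points in them.

\subsection{Boundary terms}

By $|\xi|$ we mean the configuration $z\mapsto|\xi_z|$.

\begin{lemma}\label{bd}
Let $V,V'$ be as in Proposition \ref{kp}, with $|V-V'|\leq C(1+|x|)$, and let primes refer to $V'$. Let $\mu\in\Gt$ correspond to $V$, and let $k$ be $J\xi_{\Lambda^c}$ or $J|\xi|_{\Lambda^c}$. Then, for $u\in[0,1]$ and $\ell\in\Lambda$,
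\begin{gather}
\int\av{|\omega_\ell|_\infty^4}'_{uk}\,\mu({\rm d}\xi)\leq C,\qquad
\int\Big|\log\frac{Z'(k)}{Z'(0)}\Big|\,\mu({\rm d}\xi)=o(|\Lambda|),\label{surf}\\
\int_\Lambda\mu\big[(V-V')(\omega_z)\big]\dd z\leq\log\frac{Z'(0)}{Z(0)}+o(|\Lambda|).\label{tang}
\end{gather}
\end{lemma}

\begin{proof}
By Jensen's inequality, the fourth moment is at most a constant times the square of the right-hand side of the second bound in (\ref{mom}). The $\mu$-mean of this square is bounded by the first one. Since $\partial_u\log Z'(uk)=\av{(k,\omega)}'_{uk}$, the Schwarz inequality bounds the second integral in (\ref{surf}) by $C\sum_{\ell\in\Lambda,\ell'\notin\Lambda}J_{\ell\ell'}=o(|\Lambda|)$. Finally, $\av{\int_\Lambda(V-V')\dd z}_k\leq\log[Z'(k)/Z(k)]$ by Jensen's inequality. Take $k=J\xi_{\Lambda^c}$, integrate, and apply (\ref{surf}) to both potentials.
\end{proof}

\subsection{Correlation inequalities}

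A \emph{monomial} is a finite product of factors $\varphi(|\omega_z|)(\omega_z/|\omega_z|)^n$, $n\in\mathbb{Z}$. Here $\varphi\geq0$ is continuous, nondecreasing and polynomially bounded, with $\varphi(0)=0$ if $n\neq0$. Bounded monomials are closed under products and conjugation and generate the Borel $\sigma$-algebra. Hence they determine measures.

Replace $V(\omega_z)$ in (\ref{loc}) by $U(z,|\omega_z|^2)$, where $U$ is continuous and has a lower bound of the same form as $v$. We then write $Z^U(k)$ and $\av{\cdot}^U_k$. In this subsection $J$ may be any symmetric matrix with nonnegative entries. The next statement is Ginibre's inequality \cite{Gi} in the form of \cite{MMP}.

\begin{proposition}\label{gin}
Let $k,k'$ be continuous, $k$ real, and $|k'|\leq k$. Let $\omega,\omega'$ be independent with laws $\av{\cdot}^U_k$, $\av{\cdot}^U_{k'}$. For monomials $M_i$ and complex numbers $|c_i|\leq1$,
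\begin{equation}\label{G}
\E\prod_i\re\big[M_i(\omega)+c_iM_i(\omega')\big]\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Approximate the $\tau$-integrals by Riemann sums. The exponents are uniformly bounded above, so dominated convergence applies. By Mehler's formula, the finite-dimensional marginals of $\chi_\Lambda$ have ferromagnetic pair interactions. All pair and field terms of the doubled system have the form of the factors in (\ref{G}). Expanding their exponentials, we may assume that all variables are independent and $G$-invariant, with the same laws in both copies.

The integral is affine in each $c_i$. For $\nu=2$ we may thus take $c=e^{i\alpha}$ in each factor. Write $M=Re^{in\cdot\vartheta}$, and substitute $\vartheta=x-y$, $\vartheta'=x+y$ with independent uniform angles $x,y$. Then
\begin{align*}
\re[M+cM']={}&(R+R')\cos(n\cdot x+\tfrac\alpha2)\cos(n\cdot y+\tfrac\alpha2)\\
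&+(R-R')\sin(n\cdot x+\tfrac\alpha2)\sin(n\cdot y+\tfrac\alpha2),
\end{align*}
so every angular integral is a square. For $\nu=1$ take $c=\pm1$ and $M=R\epsilon$, where $\epsilon$ is a product of signs. Then
\[
2(M+cM')=(R+R')\epsilon(1+c\epsilon\epsilon')+(R-R')\epsilon(1-c\epsilon\epsilon').
\]
The signs of $\omega$ and of $\omega\omega'$ are independent and uniform, so the sign averages are nonnegative.

Finally, $R\pm R'$ is a polynomial with positive coefficients in the one-variable expressions $\varphi\pm\varphi'$. A product of these at one point is nonnegative if the number of minus signs is even, and has mean zero otherwise.
\end{proof}

Taking one or two factors, we get for $|k'|\leq k$
\begin{equation}\label{G1}
|\av{M}^U_{k'}|\leq\av{M}^U_k,\qquad \av{\re M\,\re M'}^U_k\geq\av{M}^U_k\av{M'}^U_k.
\end{equation}
Hence $\av{M}^U_0$ increases with $J$, and so with $\Lambda$. Call $U'$ \emph{tighter} than $U$ if $(U'-U)(z,s)$ is nondecreasing in $s$. In that case
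\begin{equation}\label{G2}
\av{M}^{U'}_k\leq\av{M}^U_k,\qquad \frac{Z^{U'}(k)}{Z^U(k)}\leq\frac{Z^{U'}(k')}{Z^U(k')}.
\end{equation}
To see this, truncate $U'-U$, differentiate along $U+u(U'-U)$, and use (\ref{G1}). We also have $Z^U(k)\geq Z^U(0)$ by Jensen's inequality.

\begin{lemma}\label{max}
The limit $\mu_+=\lim\pi_\Lambda(\cdot|\xi^+)$ exists, has trivial tail, and is invariant under translations and shifts. For all $\mu\in\Gt$ and all monomials, $|\mu(M)|\leq\mu_+(M)$.

Moreover, let $B$ be a cube, $\varphi$ a bounded continuous function, $\lambda\in[0,1]$, and
\[
Y=(J\omega_{B^c},\omega_B),\qquad \Theta=\exp\Big\{\int_B\varphi(|\omega_z|^2)\dd z-(1-\lambda)Y\Big\}.
\]
Then (\ref{G}) holds when the laws of $\omega,\omega'$ are proportional to $\Theta\mu_+$ and $\Theta\mu$.
\end{lemma}

\begin{proof}
Let $\mu_+$ be the limit along some increasing sequence $\Lambda_n$. The event $E_n=\{|\xi|\leq\xi^+\text{ outside }\Lambda_n\}$ has $\mu$-probability tending to one. First keep in $Y$ only the bonds inside a fixed cube. For large $n$, the factor $\Theta$ then changes the potential in $\Lambda_n$ and multiplies some couplings by $\lambda$. So (\ref{G}) holds for $\Theta\pi_{\Lambda_n}(\cdot|\xi^+)$ and $\Theta\pi_{\Lambda_n}(\cdot|\xi)$ if $\xi\in E_n$. Integrating over $\xi$ turns the second measure into $\Theta\mathbf 1_{E_n}\mu$. The integrand is a finite sum of products of a function of $\omega$ and a function of $\omega'$. By (\ref{mom}) we may let $n\to\infty$ and then restore all bonds in $Y$.

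This proves the last claim, and with $\Theta=1$ it gives $|\mu(M)|\leq\mu_+(M)$. That property determines $\mu_+$ within $\Gt$. Convergence and the invariances follow.

Let $\mathcal T$ be the tail $\sigma$-algebra. By reverse martingale convergence and (\ref{G1}), $\mu_+$-almost surely
\[
|\mu_+(M|\mathcal T)|=\lim|\pi_{\Lambda_n}(M|\cdot)|\leq\lim\pi_{\Lambda_n}(M|\xi^+)=\mu_+(M).
\]
Since $\mu_+(M|\mathcal T)$ has mean $\mu_+(M)$, it is constant. Thus $\mathcal T$ is trivial.
\end{proof}

\subsection{The random walk representation}\label{rw}

We may increase $a$ and subtract the corresponding linear term from $v$. This changes neither the model, nor Assumption \ref{as}, nor the convexity of $v$. So, here and in Sections 5 and 7, we assume $a>2\hat J_0$. Let $\gamma\propto e^{(\omega,J\omega)/2}\chi_\Lambda$ be the Gaussian measure with covariance $(A-J)^{-1}$ on $X_\Lambda$.

Consider the Markov process on $X_\Lambda$ with generator $J-A$. Its $\tau$-coordinate is a Brownian motion, and it jumps from $\ell$ to $\ell'$ at rate $J_{\ell\ell'}$. It is killed at rate $a-\hat J_0$ and on leaving $\Lambda$. Let $l_t(z)$ be its continuous local time. Define finite measures on nonnegative continuous functions $L$ on $X_\Lambda$ by
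\[
Q^{z,z'}(\cdot)={\rm E}_z\int_0^\infty\mathbf 1\{2l_t\in\cdot\}\,{\rm d}_tl_t(z').
\]
For continuous $W\geq0$, the Feynman--Kac formula gives
\begin{equation}\label{FK}
\int e^{-(W,L)/2}Q^{z,z'}({\rm d}L)=C_W(z,z'),\qquad C_W=(A-J+W)^{-1}.
\end{equation}
In particular $Q^{z,z'}=Q^{z',z}\neq0$. We need two properties of the paths.

First, let $\#L$ be the number of sites where $L$ is not identically zero. It is at most one plus the number of jumps, so
\begin{equation}\label{short}
\int_\Lambda\dd z'\int2^{\#L}Q^{z,z'}({\rm d}L)\leq2\int_0^\infty e^{\hat J_0t-(a-\hat J_0)t}\dd t=\frac2{a-2\hat J_0}.
\end{equation}

Second, let $B\subset\Lambda$ have center $y$, and let $\eta>0$. There are $K,q>0$, independent of $\Lambda$ and of the position of $B$, such that for all $z\in X_B$
\begin{equation}\label{loop}
Q^{z,z}\big\{L=0\text{ off }X_B,\ \ L\leq K,\ \ L\geq2\eta\text{ on }X_{\{y\}}\big\}\geq q.
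\end{equation}
Indeed, with positive probability the process reaches $y$ inside $B$, stays until its local time exceeds $\eta$ on the whole circle, and returns to $z$ inside $B$. By shift invariance only finitely many $z$ need to be considered.

For continuous $k\geq0$ and $\varepsilon\in[0,1]$ put
\[
Q^{z,k}=\int_\Lambda Q^{z,z'}k_{z'}\dd z',\qquad \Pi=\frac12\int_\Lambda k_zQ^{z,k}\dd z,\qquad \mathcal N_\varepsilon=\sum_{n\geq0}\frac{\varepsilon^n}{n!}\Pi^{*n},
\]
where $*$ is convolution. For the potential $U(z,s)=v(s+L_z)$ we write $Z_L(k)$ and $\av{\cdot}_{L,k}$.

\begin{lemma}\label{iso}
Let $\Phi$ be bounded and measurable, and put $k_\varepsilon=\sqrt{1-\varepsilon}\,k$. Then
\begin{align}
Z(k)\av{\Phi(|\omega|^2)}_k&=\int Z_L(k_\varepsilon)\av{\Phi(|\omega|^2+L)}_{L,k_\varepsilon}\,\mathcal N_\varepsilon({\rm d}L),\label{I1}\\
Z_L(k)\av{\omega_z}_{L,k}&=\int Z_{L+L'}(k)\,Q^{z,k}({\rm d}L'),\label{I2}\\
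Z(0)\av{\omega_z\bar\omega_{z'}}_0&=\nu\int Z_L(0)\,Q^{z,z'}({\rm d}L).\label{I3}
\end{align}
If $M_{\mathbf z}=\prod_{i=1}^n\omega_{z_{2i-1}}\bar\omega_{z_{2i}}$ and $\Phi>0$, then $\av{M_{\mathbf z}\Phi(|\omega|^2)}_0>0$. Finally,
\begin{equation}\label{I4}
L_zL_{z'}\Pi=4\,Q^{z,k}*Q^{z,z'}*Q^{z',k},\qquad 4(L_z\mathcal N_\varepsilon)*Q^{z,z}\leq L_z^2\mathcal N_\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(s)=e^{-(W,s)/2}$. The measure $\Psi(|\omega|^2)\gamma$ is a multiple of the Gaussian measure with covariance $C_W$, and $\mathcal N_\varepsilon(\Psi)=e^{\varepsilon(k,C_Wk)/2}$. Hence
\begin{align*}
\gamma\big[\Psi(|\omega|^2)e^{(k,\omega)}\big]&=\int\gamma\big[\Psi(|\omega|^2+L)e^{(k_\varepsilon,\omega)}\big]\mathcal N_\varepsilon({\rm d}L),\\
\gamma\big[\omega_z\Psi(|\omega|^2)e^{(k,\omega)}\big]&=\int\gamma\big[\Psi(|\omega|^2+L)e^{(k,\omega)}\big]Q^{z,k}({\rm d}L),\\
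\gamma\big[M_{\mathbf z}\Psi(|\omega|^2)\big]&=\nu^n\int\gamma\big[\Psi(|\omega|^2+L)\big]Q^{\mathbf z}({\rm d}L).
\end{align*}
Here $Q^{\mathbf z}$ is the sum, over the Wick pairings, of the convolutions of the corresponding $Q^{z_i,z_j}$. By uniqueness of Laplace transforms these identities hold for all bounded measurable $\Psi$. Including the Gibbs factor in $\Psi$ gives (\ref{I1})--(\ref{I3}) and the positivity.

Differentiating (\ref{FK}) in $W$ gives $L_zQ^{x,x'}=2Q^{x,z}*Q^{z,x'}$. Multiplication by $L_z$ is a derivation for convolution. This yields $L_z\Pi=Q^{z,k}*Q^{z,k}$, the first part of (\ref{I4}), and
\begin{equation}\label{mecke}
L_z\mathcal N_\varepsilon=\varepsilon(L_z\Pi)*\mathcal N_\varepsilon,\qquad
L_zL_{z'}\mathcal N_\varepsilon=\big[\varepsilon L_zL_{z'}\Pi+\varepsilon^2(L_z\Pi)*(L_{z'}\Pi)\big]*\mathcal N_\varepsilon.
\end{equation}
For the second part of (\ref{I4}), set $z'=z$ and drop the $\varepsilon^2$ term.
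\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A test function}

Let $v$ be convex. Fix $\eta>0$ with $\beta|v|\leq\log2$ on $[0,2\eta]$, and put
\[
f(s)=\int_0^s\min\{v'(t+\eta)-v'(t),\,e^{-t}\}\dd t,\qquad f_z=f(|\omega_z|^2).
\]
The function $f$ is nondecreasing and $1$-Lipschitz, with values in $[0,1]$. It does not attain its supremum, because $v'(t)\to\infty$.

For continuous $W\geq0$, the superscript $W$ will refer to the potential $v(s)+W_zf(s)$, which is tighter than $v$. Fix a continuous nondecreasing $\psi$ equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$. By convexity,
\begin{equation}\label{tight}
v(s+L_z)\ \text{ is tighter than }\ v(s)+W_zf(s)\quad\text{whenever }0\leq W\leq\psi(L).
\end{equation}
Define
\[
s_0=\sup_\Lambda\av{f_z}_0=\lim_{\Lambda\nearrow\mathbb L}\av{f_z}_0,\qquad s_+=\mu_+(f_z).
\]
Neither number depends on $z$.

\begin{lemma}\label{low}
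{\rm(i)} For every $\mu\in\Gt$ we have $\liminf_\Lambda|X_\Lambda|^{-1}\int_\Lambda\mu(f_z)\dd z\geq s_0$. In particular, $s_+\geq s_0$.

{\rm(ii)} For continuous $k,W\geq0$,
\begin{equation}\label{A}
\int_\Lambda W_z\big(\av{f_z}^W_k-s_0\big)_+\dd z\leq\log\frac{Z(k)}{Z(0)}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Take $W\equiv\theta>0$. By (\ref{tang}) and Jensen's inequality,
\[
\theta\int_\Lambda\mu(f_z)\dd z+o(|\Lambda|)\geq\log\frac{Z(0)}{Z^W(0)}\geq\theta\int_\Lambda\av{f_z}^W_0\dd z.
\]
Away from the boundary, the last integrand is at least its value at the center of a fixed cube $B$. Let $\Lambda\nearrow\mathbb L$, then $\theta\to0$, then $B\nearrow\mathbb L$.

(ii) The function $S(u)=\log[Z^{uW}(k)/Z^{uW}(0)]$ is nonnegative, and
\[
-S'(u)=\int_\Lambda W_z\big(\av{f_z}^{uW}_k-\av{f_z}^{uW}_0\big)\dd z.
\]
The bracket is nonnegative by (\ref{G1}). For $u\leq1$ it is at least $\av{f_z}^W_k-s_0$ by (\ref{G2}). Integrate over $u\in[0,1]$.
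\end{proof}

The main step is to show that $\delta=s_+-s_0$ vanishes. In the next two subsections $\xi$ has law $\mu_+$, $\E$ denotes expectation, and
\[
k=J|\xi|_{\Lambda^c},\qquad k'=J\xi_{\Lambda^c}.
\]
These fields are almost surely continuous, and $|k'|\leq k$. The DLR equation says that $\E\av{\cdot}_{k'}=\mu_+$ in $\Lambda$.

\subsection{An estimate for long paths}

Put
\[
\Gamma(z,z')=\int\frac{Z_L(k)}{Z(k)}Q^{z,z'}({\rm d}L),\qquad
g_B=\sup_{\Lambda\supset B}\frac1{|X_B|^2}\int_B\int_B\E\,\Gamma(z,z')\dd z\dd z'.
\]
By (\ref{G2}) and (\ref{I3}),
\begin{equation}\label{Gb}
\Gamma(z,z')\leq\int\frac{Z_L(0)}{Z(0)}Q^{z,z'}({\rm d}L)\leq C.
\end{equation}

\begin{lemma}\label{long}
If $\delta>0$, then $g_B\to0$ as $|B|\to\infty$.
\end{lemma}

\begin{proof}
Fix $R\geq T>0$. First let $\int_\Lambda\psi(L)\dd z<R$. Convexity and $v(0)=0$ give $v(s+L)-v(s)\geq v(L)$. The set $\{L\geq2\eta\}$ has measure less than $R$, so the choice of $\eta$ yields
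\[
Z_L(k)/Z(k)\leq\exp\Big\{-\int_\Lambda v(L_z)\dd z\Big\}\leq2^{\#L}e^{R|\inf v|}.
\]
By (\ref{short}), such $L$ contribute at most $C_R/|B|$ to $g_B$.

Now let $\int_\Lambda\psi(L)\dd z\geq R$, and set $W=T\psi(L)/\int_\Lambda\psi(L)\dd z$. Then $W\leq\psi(L)$, $W\leq T/R$ and $\int_\Lambda W\dd z=T$. By (\ref{tight}) and (\ref{G2}),
\[
\frac{Z_L(k)}{Z(k)}=\frac{Z_L(k)}{Z^W(k)}\cdot\frac{Z^W(k)}{Z(k)}\leq\frac{Z_L(0)}{Z^W(0)}\cdot\frac{Z^W(k')}{Z(k')}.
\]
Jensen's inequality gives $Z^W(0)\geq e^{-Ts_0}Z(0)$. The expectation of the last factor is
\[
\mu_+\big(e^{-(W,f)}\big)\leq e^{-Ts_+}+\big[\operatorname{Var}_{\mu_+}(W,f)\big]^{1/2}.
\]

If $z'$ lies outside a cube $B'$ centered at the site of $z$, the covariance of $f_z$ and $f_{z'}$ is at most $\mu_+|\pi_{B'}(f_z|\cdot)-s_+|$ in modulus. By Lemma \ref{max} this bound does not depend on $z$, and it tends to zero as $B'$ grows. The remaining pairs contribute at most $T^2|X_{B'}|/R$ to the variance. So the variance tends to zero as $R\to\infty$, uniformly in $L$ and $\Lambda$.

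Together with (\ref{Gb}) this gives
\[
g_B\leq C_R/|B|+C\big(e^{-T\delta}+o_R(1)\big).
\]
Let $|B|\to\infty$, then $R\to\infty$, then $T\to\infty$.
\end{proof}

\subsection{Freezing a fraction of the paths}

\begin{lemma}\label{gap}
$s_+=s_0$.
\end{lemma}

\begin{proof}
Suppose that $\delta>0$. Define a probability $\Prob_\varepsilon$ as follows. Given $\xi$, let $L$ have the law $Z_L(k_\varepsilon)\mathcal N_\varepsilon({\rm d}L)/Z(k)$. Given both, let $\omega$ have the law $\av{\cdot}_{L,k_\varepsilon}$. By (\ref{I1}), given $\xi$, the field $|\omega|^2+L$ is distributed as $|\omega|^2$ under $\av{\cdot}_k$. Let $B\subset\Lambda$ be a cube with center $y$, and let $\bar L$ be the mean value of $L$ on $X_B$.

\emph{Step 1: moments of $\bar L$.} By (\ref{mecke}), and by (\ref{I1}) for the potential $v(s+L')$,
\[
\E_\varepsilon L_z=\varepsilon\,\E\int L'_z\frac{Z_{L'}(k)}{Z(k)}\Pi({\rm d}L')=\varepsilon\,\E_1L_z.
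\]
We have $\E_1L_z\leq\E\av{|\omega_z|^2}_k\leq C$. Since $k_1=0$ and $f$ is $1$-Lipschitz, also
\[
s_+\leq\E\av{f_z}_k=\E_1f(|\omega_z|^2+L_z)\leq s_0+\E_1L_z.
\]
Therefore
\begin{equation}\label{first}
\varepsilon\delta\leq\E_\varepsilon L_z\leq C\varepsilon.
\end{equation}

In the same way $\E_\varepsilon\bar L^2=\varepsilon A_1+\varepsilon^2A_2$, where $A_1,A_2\geq0$ do not depend on $\varepsilon$. By (\ref{surf}), $A_2\leq\E_1\bar L^2\leq C$. The number $A_1$ is the expected mean over $z,z'\in X_B$ of
\[
\int L_zL_{z'}\frac{Z_L(k)}{Z(k)}\Pi({\rm d}L)\leq4\av{\omega_z}_k\av{\omega_{z'}}_k\,\Gamma(z,z').
\]
To get this inequality, use (\ref{I4}), and apply twice (\ref{I2}) together with $\av{\omega_z}_{L,k}\leq\av{\omega_z}_k$. By the Schwarz inequality, (\ref{surf}) and (\ref{Gb}), $A_1\leq Cg_B^{1/2}$.

If $g_B\leq\varepsilon^2$, it follows that $\E_\varepsilon\bar L^2\leq C\varepsilon^2$. The Paley--Zygmund inequality then gives
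\begin{equation}\label{PZ}
\Prob_\varepsilon(\bar L\geq\varepsilon\delta/2)\geq4p,
\end{equation}
where $p>0$ does not depend on $\varepsilon$, $B$ or $\Lambda$.

\emph{Step 2: the phase survives.} Let $F_y$ be the mean of $f_z$ over $X_{\{y\}}$. The difference $\av{F_y}_k-\av{F_y}_{L,k_\varepsilon}$ is nonnegative by (\ref{G1}) and (\ref{G2}). Its expectation is at most $C\varepsilon$, by (\ref{first}) and the Lipschitz bound. Fix $\varepsilon>0$ so that it exceeds $\delta/4$ with probability at most $p$.

Next, $\av{F_y}_k\geq\pi_\Lambda(F_y|\xi)$, and
\[
\E|\pi_\Lambda(F_y|\xi)-s_+|\leq\E|\pi_B(F_y|\xi)-s_+|\to0\quad\text{as }|B|\to\infty.
\]
Using Lemma \ref{long}, fix the size of $B$ so that $g_B\leq\varepsilon^2$ and so that $\av{F_y}_k<s_+-\delta/4$ has probability at most $p$.

Finally, fix $K$ so large that (\ref{loop}) holds and that the third condition below fails with probability at most $p$. This is possible by (\ref{surf}) and Markov's inequality. By (\ref{PZ}), the event $\mathcal A_y$ that $(\xi,L)$ satisfies
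\[
\bar L\geq\frac{\varepsilon\delta}2,\qquad \av{F_y}_{L,k_\varepsilon}\geq s_0+\frac\delta2,\qquad
\big\langle\mathbf 1\{|\omega|^2+L\leq K\text{ on }X_B\}\big\rangle_{L,k_\varepsilon}\geq\frac12
\]
has probability at least $p$.

\emph{Step 3: a detour through $y$.} Fix $\theta\in(0,1]$ with $\theta|X_B|\leq\delta/4$. Let $\mathcal B_y$ be the event that $(\xi,L)$ satisfies
\[
L\leq2K\text{ on }X_B,\qquad L\geq2\eta\text{ on }X_{\{y\}},\qquad \av{F_y}^{\theta\psi(L)}_k\geq s_0+\delta/4.
\]
Take $(\xi,L)\in\mathcal A_y$ and $L'$ from the set in (\ref{loop}). The functions $\psi(L+L')$ and $\psi(L)$ differ only on $X_B$. Hence, by (\ref{tight}), (\ref{G1}) and (\ref{G2}),
\[
\av{F_y}^{\theta\psi(L+L')}_k\geq e^{-\theta|X_B|}\av{F_y}^{\theta\psi(L)}_k\geq e^{-\delta/4}\av{F_y}_{L,k_\varepsilon}\geq s_0+\delta/4.
\]
Thus $(\xi,L+L')\in\mathcal B_y$. The third condition in $\mathcal A_y$ also gives
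\[
Z_{L+L'}(k_\varepsilon)\geq\kappa Z_L(k_\varepsilon),\qquad \kappa=\tfrac12\exp\big\{-2|X_B|\max\nolimits_{[0,2K]}|v|\big\}.
\]
Integrate $\mathbf 1_{\mathcal B_y}Z_L(k_\varepsilon)/Z(k)$ against both sides of the inequality in (\ref{I4}), and then over $\xi$. For $z\in X_B$ we get
\[
K^2\,\Prob_\varepsilon(\mathcal B_y)\geq\tfrac14\E_\varepsilon\big[L_z^2\mathbf 1_{\mathcal B_y}\big]\geq q\kappa\,\E_\varepsilon\big[L_z\mathbf 1_{\mathcal A_y}\big].
\]
Averaging over $z$ gives $\Prob_\varepsilon(\mathcal B_y)\geq c=q\kappa p\varepsilon\delta/(2K^2)$. This constant does not depend on $\Lambda$ or $y$.

\emph{Step 4.} Apply (\ref{A}) with $W=\theta\psi(L)$ and take expectations. On $\mathcal B_y$ the site $y$ contributes at least $\theta\beta\delta/4$ to the left-hand side. Hence
\[
\E\log\frac{Z(k)}{Z(0)}\geq\frac{c\,\theta\beta\delta}4\big(|\Lambda|-o(|\Lambda|)\big),
\]
which contradicts (\ref{surf}).
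\end{proof}

\subsection{The test function determines the phase}

\begin{lemma}\label{rig}
If $\mu\in\Gt$ and $\mu(f_z)=s_+$ for all $z$, then $\bar\mu=\bar\mu_+$.
\end{lemma}

\begin{proof}
Fix a cube $B$. Put $F=\int_Bf_z\dd z$, $\zeta=J\omega_{B^c}$, $Y=(\zeta,\omega_B)$ and $\Theta=e^{uF-(1-\lambda)Y}$. For $u\in\mathbb R$ and $\lambda\in[0,1]$ consider
\[
D(u,\lambda)=\iint\big(F(\omega)-F(\omega')\big)\Theta(\omega)\Theta(\omega')\,\mu_+({\rm d}\omega)\mu({\rm d}\omega').
\]
By Lemma \ref{max}, $D$ and its two partial derivatives are nonnegative. By hypothesis $D(0,1)=0$. So $D=0$ for $u\leq0$, and by analyticity for all $u$. This says that $\mu_+(\Theta)/\mu(\Theta)$ does not depend on $u$.

Let $\rho_\mu$ be the law of $\zeta$ under the probability measure proportional to $e^{-Y}\mu$, and write $\rho_+=\rho_{\mu_+}$. For functions $\Phi$ of $\omega_B$, the DLR equation gives
\begin{equation}\label{cav}
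\mu\big(\Phi e^{-(1-\lambda)Y}\big)=\mu(e^{-Y})\int\av{\Phi e^{\lambda(\zeta,\omega)}}_0\,\rho_\mu({\rm d}\zeta),
\end{equation}
where $\av{\cdot}_0$ refers to $B$. Let $[\,\cdot\,]_u=\av{\,\cdot\,e^{uF}}_0/\av{e^{uF}}_0$. This expectation is $G$-invariant, so
\begin{equation}\label{ser}
\int[e^{\lambda(\zeta,\omega)}]_u\,\rho_\mu({\rm d}\zeta)=1+\sum_{n\geq1}c_n\lambda^{2n}\int_{X_B^{2n}}[M_{\mathbf z}]_u\re\rho_\mu(M_{\mathbf z})\dd\mathbf z
\end{equation}
with numerical constants $c_n>0$. The series converges by (\ref{mom}). By (\ref{cav}), the ratio of the series (\ref{ser}) for $\mu_+$ and for $\mu$ does not depend on $u$.

We claim that $\rho_\mu(M_{\mathbf z})=\rho_+(M_{\mathbf z})$ for all $n$ and almost all $\mathbf z$. Otherwise take the least $n$ for which this fails. The coefficient of $\lambda^{2n}$ in the ratio is then
\begin{equation}\label{coef}
c_n\int[M_{\mathbf z}]_u\big(\rho_+(M_{\mathbf z})-\re\rho_\mu(M_{\mathbf z})\big)\dd\mathbf z.
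\end{equation}
Since $M_{\mathbf z}(\zeta)$ is a positive combination of monomials in $\omega$, Lemma \ref{max} gives $|\rho_\mu(M_{\mathbf z})|\leq\rho_+(M_{\mathbf z})$. So the last factor in (\ref{coef}) is nonnegative, and it is positive on a set of positive measure.

On the other hand, $[M_{\mathbf z}]_u\to\infty$ as $u\to+\infty$. Indeed, $\tilde M=M_{\mathbf z}/\prod_i(1+|\omega_{z_i}|)$ is a monomial, and $[\tilde M]_0>0$ by Lemma \ref{iso}. By (\ref{G1}) and (\ref{G2}),
\[
[M_{\mathbf z}]_u\geq[\tilde M]_0\,\big[|\omega_{z_1}|\big]_u,\qquad u\geq0.
\]
As $u\to\infty$, $[F]_u$ tends to the essential supremum $|X_B|\sup f$. By shift invariance, $[f_{z_1}]_u\to\sup f$. This supremum is not attained, so $[|\omega_{z_1}|]_u\to\infty$. By Fatou's lemma (\ref{coef}) tends to infinity, although it does not depend on $u$. The claim follows.

Expanding the exponential, we see from the claim that the $G$-average of the function $\omega\mapsto\int e^{(\zeta,\omega)}\rho_\mu({\rm d}\zeta)$ is the same for $\mu$ and $\mu_+$. By (\ref{cav}) with $\lambda=1$, the projections of $\bar\mu$ and $\bar\mu_+$ to $B$ are proportional, hence equal.
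\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The mixtures in (\ref{class}) clearly belong to $\Gt_{\rm per}$. Conversely, let $\mu\in\Gt$ be invariant under $n\mathbb Z^d$. The function $z\mapsto\mu(f_z)$ is periodic, continuous, and at most $s_+$. By Lemmas \ref{low}(i) and \ref{gap} its mean is at least $s_+$. So it equals $s_+$ everywhere, and $\bar\mu=\bar\mu_+$ by Lemma \ref{rig}.

Each $g\mu_+$ has trivial tail and so is ergodic under $n\mathbb Z^d$. Consider the configurations whose empirical measures along $n\mathbb Z^d$ converge weakly to some $g\mu_+$. They form a $G$-invariant set of full $\bar\mu_+$-measure, hence of full $\mu$-measure. The $\mu$-expectation of each empirical measure is $\mu$. Passing to the limit represents $\mu$ as a mixture of the measures $g\mu_+$.
\end{proof}

\section{Proof of Theorems \ref{cont} and \ref{conv}}

\subsection{The infrared bound}

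Let $d\geq3$, and let the interaction be of nearest-neighbor type. Put $E(p)=\sum_j(1-\cos p_j)$ and
\[
I(p)=\frac\nu{2\beta JE(p)}+\frac\nu{\sqrt{8mJE(p)}},\qquad p\in(-\pi,\pi]^d.
\]
This function is integrable. The following known result needs no convexity.

\begin{proposition}\label{IR}
There is a translation invariant $\mu^{\rm tor}\in\Gt$, a limit of Gibbs measures on tori, such that
\[
\mu^{\rm tor}\big[(\omega_0(0),\omega_\ell(0))\big]=c+(2\pi)^{-d}\int e^{i(p,\ell)}\hat K(p)\dd p
\]
with a constant $c\geq0$ and $0\leq\hat K\leq I$.
\end{proposition}

Here Gaussian domination bounds the Duhamel function of each component of a mode by $1/(2\beta JE(p))$; see \cite[\S3]{KKK}. The double commutator is $\beta/m$. Theorem 3.2 of \cite{DLS} and $\coth x\leq1+1/x$ then give the stated bound; compare \cite[\S6.5]{KP}.

\begin{lemma}\label{cl}
Suppose that (\ref{class}) holds for all $(\beta,m,a,J)$, with $v$ not necessarily convex. Then $P$ is continuous, and
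\begin{equation}\label{conc}
\mu_+\big(|\omega_0(0)-P|^2\big)\leq(2\pi)^{-d}\int I(p)\dd p.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Sigma_B=\big||B|^{-1}\sum_{\ell\in B}\omega_\ell(0)\big|^2$ is $G$-invariant. By (\ref{class}) it has the same mean under all elements of $\Gt_{\rm per}$. As $B$ grows, $\mu_+(\Sigma_B)\to P^2$ by ergodicity, and $\mu^{\rm tor}(\Sigma_B)\to c$. Hence $c=P^2$ and
\[
0\leq\mu_+(\Sigma_B)-P^2\leq(2\pi)^{-d}\int\Big||B|^{-1}\sum_{\ell\in B}e^{i(p,\ell)}\Big|^2I(p)\dd p.
\]
For $B=\{0\}$ this is (\ref{conc}). As $B$ grows, the right-hand side tends to zero locally uniformly in the parameters. It remains to prove that $\mu_+(\Sigma_B)$ is continuous for fixed $B$.

Rescale the loops to $\sqrt{m/\beta}\,\omega_\ell(\beta\tau)$, and move a quadratic term into the potential. This reduces the model to $\beta=m=a=1$. The new potential and coupling depend continuously on the old parameters and obey locally uniform bounds.

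Take a convergent sequence of parameters. By (\ref{mom}), the rescaled measures $\mu_+$ are tight in the product topology, and $\Sigma_B$ is uniformly integrable. Every limit point is translation invariant and tempered. The kernels involve finitely many boundary loops, and by dominated convergence they are jointly continuous in these loops and the parameters. So every limit point satisfies the limiting DLR equation. By (\ref{class}), it gives $\Sigma_B$ the same mean as the measure $\mu_+$ at the limiting parameters.
\end{proof}

Theorem \ref{cont} follows from Theorem \ref{main} and Lemma \ref{cl}.

\subsection{Proof of Theorem \ref{conv}}

Suppose that (\ref{class}) holds for all parameters although $v$ is not convex. Choose $s_*>0$ at which $v$ exceeds its convex envelope. Then $s_*$ minimizes none of the functions
\[
u_a(s)=v(s)+(a/2-dJ)s,\qquad s\geq0.
\]
Fix $J$ so large that all minimizers of $u_1$ exceed $s_*$. Then fix $a_*>1$ so large that all minimizers of $u_{a_*}$ are below $s_*$. We take $\beta=m=N\to\infty$ and $a\in[1,a_*]$.

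Put $\varphi_a=\min\{1,\frac12(u_a-\min u_a)\}$. With $x=0$ outside $\Lambda$, the potential energy in $H_\Lambda$ is
\[
\sum_{\ell\in\Lambda}u_a(|x_\ell|^2)+\frac J2\sum_{\{\ell,\ell'\}:|\ell-\ell'|=1}|x_\ell-x_{\ell'}|^2.
\]
Drop the second sum and apply the Golden--Thompson inequality. Since $m/\beta=1$,
\[
{\rm trace}\,e^{-N(H_\Lambda-\sum_\ell\varphi_a(|x_\ell|^2))}\leq\Big(\int e^{-N(u_a-\varphi_a)(|x|^2)}\dd x\Big)^{|\Lambda|}\leq\big(Ce^{-N\min u_a}\big)^{|\Lambda|}.
\]
As a trial state, take a product of identical smooth wave packets of radius $N^{-1/4}$ around a minimizer of $u_a(|x|^2)$. It gives
\[
\liminf_\Lambda|\Lambda|^{-1}\log{\rm trace}\,e^{-NH_\Lambda}\geq-N\big(\min u_a+o_N(1)\big).
\]
Both bounds are uniform in $a$. By (\ref{tang}) with $V'=V-\varphi_a(|\cdot|^2)$, we get $\mu_+[\varphi_a(|\omega_0(0)|^2)]\to0$ uniformly in $a$. By (\ref{conc}), also $\omega_0(0)-P\to0$ in mean square, uniformly in $a$.

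Consequently, if $a_N\to a$, the corresponding values of $P^2$ are bounded and all their limit points minimize $u_a$. In particular, for large $N$ we have $P^2>s_*$ at $a=1$ and $P^2<s_*$ at $a=a_*$. By Lemma \ref{cl} there is $a_N\in[1,a_*]$ at which $P^2=s_*$. Passing to a convergent subsequence, we find that $s_*$ minimizes some $u_a$. This is a contradiction. \qed

\section{The Crystal in a Nonzero External Field}

\begin{proof}[Proof of Theorem \ref{field}]
Let $Z(h)$ be the partition function (\ref{loc}) for the potential $v(x^2)$ and the constant field $k\equiv h$. For $s>0$ and $t\geq0$, apply (\ref{I1}) with $k\equiv\sqrt{s+t}$ and $\varepsilon=s/(s+t)$:
\[
\frac{Z(\sqrt{s+t})}{Z(\sqrt t)}=\int\frac{Z_L(\sqrt t)}{Z(\sqrt t)}\,\mathcal N_\varepsilon({\rm d}L).
\]
The measure $\mathcal N_\varepsilon$ depends only on $\varepsilon k^2=s$. Since $v$ is convex, (\ref{G2}) shows that the integrand is nonincreasing in $t$. Therefore $p_\Lambda(h)=|\Lambda|^{-1}\log[Z(h)/Z(0)]$ is a concave function of $h^2$.

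The functions $p_\Lambda$ are also even and convex in $h$, and by (\ref{mom}) they are locally uniformly bounded. Along a sequence of cubes they converge to a function $p$ with the same properties. At $h>0$, convexity gives $p'_-\leq p'_+$ for the one-sided derivatives, while concavity in $h^2$ gives $p'_-\geq p'_+$. So $p$ is differentiable at every $h\neq0$.

Let $\mu_\pm$ be the maximal and minimal elements of $\Gt$ in the field $h$. They are translation and shift invariant \cite[Theorem 3.5]{KP}. By (\ref{tang}),
\[
\beta(h'-h)\,\mu_\pm(\omega_z)\leq p(h')-p(h)\qquad\text{for all }h'.
\]
Hence $\mu_+(\omega_z)=\mu_-(\omega_z)=p'(h)/\beta$. By \cite[Lemma 6.5]{KP}, equality of these first moments implies $|\Gt|=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, \emph{Comm. Math. Phys.} 334 (2015).

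\bibitem{AG} M. Aizenman, G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991).

\bibitem{Bj} J. E. Bj\"ornberg, Vanishing critical magnetization in the quantum Ising model, arXiv:1405.6946.

\bibitem{Bo} T. Bodineau, Translation invariant Gibbs states for the Ising model, \emph{Probab. Theory Related Fields} 135 (2006).

\bibitem{BFS} D. Brydges, J. Fr\"ohlich, T. Spencer, The random walk representation of classical spin systems and correlation inequalities, \emph{Comm. Math. Phys.} 83 (1982).

\bibitem{Dy} E. B. Dynkin, Gaussian and non-Gaussian random fields associated with Markov processes, \emph{J. Funct. Anal.} 55 (1984).

\bibitem{DLS} F. J. Dyson, E. H. Lieb, B. Simon, Phase transitions in quantum spin systems with isotropic and nonisotropic interactions, \emph{J. Stat. Phys.} 18 (1978).

\bibitem{EMN} R. S. Ellis, J. L. Monroe, C. M. Newman, The GHS and other correlation inequalities for a class of even ferromagnets, \emph{Comm. Math. Phys.} 46 (1976).

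\bibitem{FFS} R. Fern\'andez, J. Fr\"ohlich, A. D. Sokal, \emph{Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory}, Springer, 1992.

\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976).

\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} 16 (1970).

\bibitem{GKPPS} T. S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis, F. Severo, Supercritical sharpness for the random cluster representation of real-valued spin models, arXiv:2608.18045.

\bibitem{GPPS} T. S. Gunaratnam, C. Panagiotis, R. Panis, F. Severo, Random tangled currents for $\varphi^4$: translation invariant Gibbs measures and continuity of the phase transition, arXiv:2211.00319.

\bibitem{KKK} A. Kargol, Yu. Kondratiev, Yu. Kozitsky, Phase transitions and quantum stabilization in quantum anharmonic crystals, arXiv:0710.2303.

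\bibitem{KaK} A. Kargol, Yu. Kozitsky, A phase transition in a quantum crystal with asymmetric potentials, arXiv:math-ph/0611017.

\bibitem{KP} Yu. Kozitsky, T. Pasurek, Euclidean Gibbs measures of quantum anharmonic crystals, arXiv:math-ph/0509036. Statement numbers refer to this text; an extended version is arXiv:math-ph/0609045.

\bibitem{Le} J. L. Lebowitz, Coexistence of phases in Ising ferromagnets, \emph{J. Stat. Phys.} 16 (1977).

\bibitem{MMP} A. Messager, S. Miracle-Sol\'e, C.-E. Pfister, Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model, \emph{Comm. Math. Phys.} 58 (1978).

\bibitem{PV} C. Panagiotis, W. Veitch, Regularity of Gibbs measures for unbounded spin systems on general graphs, arXiv:2603.26319.

\bibitem{Pf} C.-E. Pfister, Translation invariant equilibrium states of ferromagnetic abelian lattice systems, \emph{Comm. Math. Phys.} 86 (1982).

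\bibitem{Ra} A. Raoufi, Translation-invariant Gibbs states of the Ising model: general setting, \emph{Ann. Probab.} 48 (2020).

\bibitem{Sz} A.-S. Sznitman, An isomorphism theorem for random interlacements, \emph{Electron. Commun. Probab.} 17 (2012).

\end{thebibliography}

\end{document}
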